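# Sharp two-weight mixed norm estimates for the generalized spherical mean Radon transform on radial functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the generalized spherical mean Radon transform, restricted to radial functions, satisfies a mixed norm estimate with power weights. The characterization covers all exponents $1\le p,q,r\le\infty$, all endpoints, and both orders of the space and time norms. It includes the critical line on which the transform is a singular integral. This replaces the sufficient conditions of Ciaurri, Nowak and Roncal by necessary and sufficient ones, and gives optimal Strichartz type estimates for radial solutions of Euler–Poisson–Darboux and wave equations.

## 1. Introduction and preliminaries

For $\alpha>-1$ let $d\mu_\alpha(x)=x^{2\alpha+1}dx$ on $\mathbb R_+=(0,\infty)$, and write $j_\nu(u)=u^{-\nu}J_\nu(u)$. The modified Hankel transform and the generalized spherical means of $f\in C_c^\infty(\mathbb R_+)$ are
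$$
\mathcal H_\alpha f(x)=\int_0^\infty f(y)j_\alpha(xy)\,d\mu_\alpha(y),\qquad
M_t^{\alpha,\beta}f=2^{\alpha+\beta}\Gamma(\alpha+\beta+1)\,\mathcal H_\alpha\big(j_{\alpha+\beta}(t\,\cdot)\mathcal H_\alpha f\big).
$$
For $\alpha=n/2-1$ these are Stein's means [St] of the radial function $f(|\cdot|)$ on $\mathbb R^n$, and $\beta=0$ gives averages over spheres. We assume $\alpha+\beta\ge-1/2$. Remark 4.2 shows that nothing is lost by this.

The associated maximal operator is well understood. Special cases were treated by Colzani, Cominardi and Stempak [CCS] and by Duoandikoetxea, Moyua and Oruetxebarria [DMO], and general parameters by Ciaurri, Nowak and Roncal [CNR2]. Nowak, Roncal and Szarek [NRS] then characterized its power weighted $L^p$ bounds; see also the survey [Ro]. Space-time estimates for radial waves appear in [MS], and for data in $L^2$ Sobolev spaces in [Sz, HK]. Mixed norms of non-radial means were studied by Börjeson [Bo].

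We consider, for $1\le p,q,r\le\infty$ and $A,B,\sigma\in\mathbb R$, the estimates
$$
\Big\|\,\big\|t^\sigma x^{-B}M_t^{\alpha,\beta}f(x)\big\|_{L^r(dt/t)}\Big\|_{L^q(d\mu_\alpha)}\lesssim\|x^Af\|_{L^p(d\mu_\alpha)},\tag{I}
$$
$$
\Big\|\,\big\|t^\sigma x^{-B}M_t^{\alpha,\beta}f(x)\big\|_{L^q(d\mu_\alpha)}\Big\|_{L^r(dt/t)}\lesssim\|x^Af\|_{L^p(d\mu_\alpha)}.\tag{II}
$$
For $r<\infty$ the time norm is that of $L^r(t^\rho dt)$ with $\sigma=(\rho+1)/r$. Put
$$
\gamma=\alpha+\beta+\frac12,\qquad a=\frac{2\alpha+2}{p'}-A,\qquad b=\frac{2\alpha+2}{q}-B .
$$

The closest earlier result is the main theorem of Ciaurri, Nowak and Roncal [CNR1, Theorem 6.5]. It gives sufficient conditions for (I) when $\gamma>0$ and $r<\infty$, and (II) is deduced from it when $q\le r$. Apart from the case $(p,q)=(1,\infty)$, those conditions require each of $\gamma$, $a+\beta$ and $b+\beta$ to exceed $1-1/r$. We know of no later improvement for general parameters.

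Our main result, Theorem 4.1, characterizes both (I) and (II) for all parameters. For example, when $1<p,q,r<\infty$, estimate (I) holds if and only if
$$
a+b+\sigma=2\alpha+2,\qquad p\le q,\qquad a,b,\sigma>0,\qquad a+\beta>1-\frac1r,
$$
$$
\gamma\ge\frac1p-\frac1r,\qquad \sigma\ge\frac1p-\frac1q,\qquad b+\beta\ge\Big(\frac1p-\frac1r\Big)_+,
$$
with two provisos. In the last line, equality in the first inequality forbids equality in the other two. Moreover, $b+\beta=0$ is allowed only if $p=r$ and $q\ge2$. For circular means ($\alpha=\beta=0$) we thus obtain estimates for every $r$, whereas [CNR1] needs $r<2$.

The argument of [CNR1] first takes the $L^r$ norm of the kernel in $t$, which discards the smoothing in that variable. We instead reduce the problem to one-dimensional convolutions, one for each variable of the kernel that can be small. Scaling limits show that these convolutions also give all the necessary conditions. The case $b+\beta=0$, $q<\infty$ depends on cancellation and is treated by Littlewood–Paley theory.

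### 1.1. Integral representation of $M_t^{\alpha,\beta}$

Let $I_\lambda(u)=u_+^{\lambda-1}/\Gamma(\lambda)$ and $\chi_\nu(u)=(1-u^2)_+^{\nu-1/2}/\Gamma(\nu+1/2)$. These are entire families of distributions on $\mathbb R$, and $I_0=\delta_0$. Define
$$
\Psi=\Psi^{\alpha,\beta}=I_\beta*\chi_\alpha,\qquad \Phi=\chi_{\alpha+\beta},\qquad w=\frac{t^2-x^2-z^2}{2xz}.
$$
The distribution $\Psi$ is smooth away from $\pm1$, and
$$
w+1=\frac{(t-z+x)(t+z-x)}{2xz},\qquad w-1=\frac{(t-z-x)(t+z+x)}{2xz}.\tag{1.1}
$$
These functions have only simple zeros in $z>0$, so $\Psi(w)$ is a well-defined distribution in $z$.

**Proposition 1.1.** *For $f\in C_c^\infty(\mathbb R_+)$ and $x,t>0$,*
$$
M_t^{\alpha,\beta}f(x)=\frac{2\Gamma(\alpha+\beta+1)}{\sqrt\pi\,t^{2\alpha+2\beta}}\int_0^\infty(2xz)^{\beta-1}\Psi(w)f(z)\,d\mu_\alpha(z).\tag{1.2}
$$

*Proof.* For $\alpha>0$ and $\beta>1$ this is [CNR1, Proposition 1.1 and (2.1)]. After division by $\Gamma(\alpha+\beta+1)$, both sides are holomorphic in $\{\operatorname{Re}\alpha>-1\}\times\mathbb C$. On the left this follows from the rapid decay of $\mathcal H_\alpha f$, which is locally uniform in $\alpha$. On the right, $\Psi^{\alpha,\beta}$ is entire both as a distribution and as a smooth function away from $\pm1$. The identity theorem finishes the proof. $\square$

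The limiting case $\gamma=0$ is also discussed in the appendix of [NRS].

### 1.2. Structure of the paper and notation

Section 2 contains the kernel estimates, and Section 3 the analysis of auxiliary operators. The main theorem is stated and proved in Section 4. Section 5 gives applications.

We write $\mathbb N=\{0,1,\dots\}$ and $\psi_h=h^{-1}\psi(\cdot/h)$. The symbols $\vee,\wedge$ denote maximum and minimum, $y\sim z$ means $1/8\le y/z\le8$, and $c$ is a non-zero constant that may change. The norm $\|\cdot\|_p$ refers to Lebesgue measure.

To treat (I) and (II) together, we call $y$ the outer and $v$ the inner variable. With $\tau=b+\beta$ and $\kappa=a+\beta$, set
$$
(y,v;\ s,m;\ \eta,\theta)=\begin{cases}(x,t;\ q,r;\ \tau,\sigma)&\text{for (I)},\\ (t,x;\ r,q;\ \sigma,\tau)&\text{for (II)},\end{cases}
\qquad \|G\|_*=\big\|\,\|G\|_{L^m(dv/v)}\big\|_{L^s(dy/y)}.
$$
We put $\Delta=(1/p-1/m)_+$. Several endpoints depend on the condition
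$$
p>1\quad\text{and}\quad\gamma>\frac1p-\frac1m.\tag{$\star$}
$$

## 2. Pointwise kernel estimates

### 2.1. Asymptotics of $\Psi$

For $0<u\le1$ let
$$
\varphi(u)=\begin{cases}u^{\gamma-1},&0<\gamma<1,\\ \log(e/u),&\gamma=0,\ \text{ or }\ \gamma=1\text{ and }\beta\notin\mathbb Z,\\ 1,&\text{otherwise.}\end{cases}
$$

**Lemma 2.1.**

(a) *For $w\le1/2$, $\Psi(w)=2^{\alpha-1/2}I_\gamma(1+w)+O\big((1+w)_+^\gamma\big)$.*

(b) *If $-\beta\in\mathbb N$, then $\Psi=0$ on $(1,\infty)$. Otherwise $w^{1-\beta}\Psi(w)\to c\ne0$ as $w\to\infty$.*

(c) *If $\gamma>0$, then $\Psi$ is a locally integrable function and $|\Psi(w)|\lesssim\varphi(|w-1|)$ near $1$. If $\gamma=1$ and $\beta\notin\mathbb Z$, it is unbounded there.*

(d) *If $\gamma=0$, then near $1$ we have $\Psi=c_1\,\mathrm{p.v.}\frac1{w-1}+c_2\delta_1+O(\varphi(|w-1|))$, where $c_1=0$ if and only if $\beta\in\mathbb Z$.*

(e) *$\Psi(0)=0$ if and only if $\beta\in\{-1,-3,-5,\dots\}$ or $2\alpha+\beta+1=0$.*

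*Proof.* Expanding $(1-u)^{\alpha-1/2}$ at $u=-1$ and using $I_\beta*I_\lambda=I_{\beta+\lambda}$, we get
$$
\Psi(w)=2^{\alpha-1/2}\sum_{k\ge0}\frac{(\frac12-\alpha)_k(\frac12+\alpha)_k}{2^kk!}\,I_{\gamma+k}(1+w),\qquad w<1.\tag{2.1}
$$
This gives (a). For $w>1$ we have $\Psi(w)=\langle\chi_\alpha,(w-\cdot)^{\beta-1}\rangle/\Gamma(\beta)$, and $\langle\chi_\alpha,1\rangle=\sqrt\pi/\Gamma(\alpha+1)$. This gives (b).

When $\gamma>0$, the kernel in (1.2) is the function of [CNR1, Proposition 1.1]. Item (c) restates the bounds of [CNR1, Theorem 3.3] and the logarithmic asymptotics of [CNR1, Section 3.3] near $t=x+z$.

Next, convolve the identity $(1-u^2)\chi_\alpha'+(2\alpha-1)u\chi_\alpha=0$ with $I_\beta$, using $I_\beta*(u\phi)=w\,I_\beta*\phi-\beta I_{\beta+1}*\phi$. The result is
$$
(1-w^2)\Psi'+(2\gamma-2)w\Psi=\beta(2\alpha+\beta)\Psi^{\alpha,\beta+1}.\tag{2.2}
$$
For $\gamma=0$ the left side is $((1-w^2)\Psi)'$, and by (c) the right side is $O(\varphi(|w-1|))$ near $1$. Integrating and dividing by $1-w^2$ gives the formula in (d). Since $\Psi=(\Psi^{\alpha,\beta+1})'$, we have $\Psi^{\alpha,\beta+1}=c_1\log|w-1|+O(1)$. The claim about $c_1$ now follows from (c).

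Finally, the beta integral and analytic continuation give
$$
\Psi(0)=\frac{2^{-\beta}\sqrt\pi}{\Gamma\big(\frac{\beta+1}2\big)\Gamma\big(\frac{2\alpha+\beta+1}2\big)} .
$$
Since $2\alpha+\beta+1>-1/2$, this proves (e). $\square$

### 2.2. Estimates of the weighted kernel

Put $g(z)=z^{2\alpha+2-a}f(z)$ and $Tg(x,t)=x^bt^\sigma M_t^{\alpha,\beta}f(x)$. Both (I) and (II) take the form
$$
\|Tg\|_*\lesssim\|g\|_{L^p(dz/z)}.\tag{2.3}
$$
Since $T[g(\Lambda\cdot)](x,t)=\Lambda^{2\alpha+2-a-b-\sigma}Tg(\Lambda x,\Lambda t)$, this forces $a+b+\sigma=2\alpha+2$. We assume this relation from now on. Then
$$
Tg(x,t)=\int_0^\infty k(x,t,z)g(z)\frac{dz}z,\qquad k=c\,(x/t)^{\tau-1}(z/t)^{\kappa-1}\Psi(w).
$$

Let $\omega(\xi)=\varphi\big(\big||\xi|-1\big|\big)\mathbf 1_{\{|\xi|\le2\}}$, with $\delta_1+\delta_{-1}$ added when $\gamma=0$. Define
$$
\omega^\lambda=\omega+|\xi|^{\lambda-1}\mathbf 1_{\{|\xi|>2\}},\qquad\omega^{-\infty}=\omega,\qquad\dot\omega^\lambda=(|\xi|\wedge1)\,\omega^\lambda.
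$$
Let $\beta_*=-\infty$ if $-\beta\in\mathbb N$, and $\beta_*=\beta$ otherwise.

The kernel is supported in $\{t\ge|x-z|\}$. Let $D_0=\{t>4(x\vee z)\}$. For $h\in\{x,t,z\}$, let $D_h$ consist of the remaining points of $\{t\ge|x-z|\}$ at which $h$ is the smallest variable. There the other two variables have ratio at most $4$. With $L=x\vee t\vee z$, put $k_h=\mathbf 1_{D_h}(h/L)^{e-1}\omega^\lambda(\xi)$, where:

| $h$ | $e$ | $\lambda$ | $\xi$ |
|---|---|---|---|
| $x$ | $\tau$ | $\beta_*$ | $(t-z)/x$ |
| $z$ | $\kappa$ | $\beta_*$ | $(t-x)/z$ |
| $t$ | $\sigma$ | $-\infty$ | $(x-z)/t$ |

Let $k_0=\mathbf 1_{D_0}(x/t)^b(z/t)^a$ if $-\beta\notin\mathbb N$, and $k_0=0$ otherwise. Denote by $T_0,T_h$ the operators with these kernels.

We set $g^*=|g|$, unless $\gamma=0$ and $\beta\notin\mathbb Z$. In that case
$$
g^*(\zeta)=|g(\zeta)|+\sup_{0<\delta\le\zeta/2}\Big|\mathrm{p.v.}\!\int_{|z-\zeta|<\delta}\frac{g(z)}{\zeta-z}\,dz\Big|.
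$$
Finally, we call $x$ and $z$ *degenerate* if $\Psi(0)=0$. We call $t$ degenerate if $\Phi(0)=0$, that is, if $\gamma=0$.

**Proposition 2.2.** *We have*
$$
|Tg|\lesssim T_0|g|+(T_x+T_t+T_z)g^*.
$$
*If $h$ is degenerate, then $k_h$ may be replaced by $\mathbf 1_{D_h}\big[(h/L)^{e-1}\dot\omega^\lambda(\xi)+(h/L)^e\omega(\xi)\big]$.*

*Proof.* Suppose first that no principal value occurs. On $D_0$ we have $w\ge7$ and $w\simeq t^2/(xz)$, so Lemma 2.1(b) gives $|k|\lesssim k_0$.

On $D_x$, formula (1.1) gives
$$
\frac{w\pm1}{\xi\pm1}\simeq1,\qquad w-\xi=\frac{x}{2z}(\xi^2-1).\tag{2.4}
$$
Hence $|\Psi(w)|\lesssim\omega^{\beta_*}(\xi)$, point masses included, and $|k|\lesssim k_x$. If $|\xi|\le1/2$, then $w$ stays in a compact subset of $(-1,1)$. If also $\Psi(0)=0$, then $|\Psi(w)|\lesssim|\xi|+x/L$, which is the refined bound. The region $D_z$ is symmetric.

On $D_t$ we have $1+w=t^2(1-\xi^2)/(2xz)\le1/2$. Lemma 2.1(a) yields
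$$
k=c\Big(\frac xt\Big)^{\tau-1}\Big(\frac zt\Big)^{\kappa-1}\Big(\frac{t^2}{xz}\Big)^{\gamma-1}\Big[\Phi(\xi)+O\Big(\frac{t^2}{L^2}\Big)\mathbf 1_{\{|\xi|\le1\}}\Big].\tag{2.5}
$$
Since $\tau+\kappa+\sigma=2\gamma+1$, the factor before the bracket is comparable to $(t/L)^{\sigma-1}$. Both assertions follow.

Now let $\gamma=0$ and $\beta\notin\mathbb Z$. For $t>x$ put $\zeta=t-x$ and $E=\{z:|z-\zeta|<(x\wedge\zeta)/2\}$. If $t\le x$ or $z\notin E$, then $|w-1|\gtrsim1$ by (1.1), and the preceding bounds apply.

On $E$ we have $-1<w\le7/2$, so we are in $D_x\cup D_z$. The principal value contributes
$$
c\ \mathrm{p.v.}\!\int_E\frac{W(z)g(z)}{\zeta-z}\,dz,\qquad W(z)=\Big(\frac xt\Big)^{\tau-1}\Big(\frac zt\Big)^{\kappa-1}\frac{2x}{t+x+z}.
$$
Since $|W'|\lesssim W/z$, replacing $W(z)$ by $W(\zeta)$ costs no more than adding a bounded function to $\Psi$. What remains is $O(W(\zeta)g^*(\zeta))$. But $W(\zeta)g^*(\zeta)$ is, up to a constant, what the mass $\delta_1$ in place of $\Psi$ produces from $g^*$, and this was estimated above. $\square$

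## 3. Analysis of auxiliary operators

For $p\le m$ let $1/\ell=1-1/p+1/m$. On the additive group $\mathbb R$ or the multiplicative group $\mathbb R^*=\mathbb R\setminus\{0\}$, with Haar measure, let
$$
Y_{p,m}=\begin{cases}\text{the finite measures},&p=m,\\ L^{\ell,\infty},&1<p<m<\infty,\\ L^\ell,&\text{otherwise.}\end{cases}
$$
By Young's inequality and its weak version, convolution with an element of $Y_{p,m}$ maps $L^p$ to $L^m$.

### 3.1. Three positive operators

In this subsection we assume
$$
p\le s\qquad\text{and}\qquad\omega\in Y_{p\wedge m,\,m}(\mathbb R).\tag{3.1}
$$
For $p\le m$ the following facts are then immediate.

- **(Y1)** $\omega^\lambda\in Y_{p,m}(\mathbb R)$ if $\lambda<\Delta$. One may take $\lambda=\Delta$ if $1<p<m<\infty$ or $(p,m)=(1,\infty)$.
- **(Y2)** $|\xi|^{\nu}\omega^\lambda\in Y_{p,m}(\mathbb R^*)$ if $0<\nu<1-\lambda$. For $\dot\omega^\lambda$ one may take $\nu=0$. If $(p,m)=(1,\infty)$, both inequalities may be weak.

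Fix $p_0\in[1,p\wedge m]$ with $\omega\in Y_{p_0,m}(\mathbb R)$. Under $(\star)$ we can and do choose $p_0<p$. Put
$$
\mathcal A_\delta F(y)=\Big(\frac1\delta\int_{|u|\le\delta}|F(y-u)|^{p_0}du\Big)^{1/p_0},\qquad\mathcal A^*F=\sup_{\delta>0}\mathcal A_\delta F,
$$
with the usual change if $p_0=\infty$. For $F,g\ge0$ we have
$$
\|\omega_h*F(y)\|_{L^m([\delta/4,\delta/2],\,dh/h)}\lesssim\mathcal A_\delta F(y),\tag{3.2}
$$
$$
\Big\|\int_{\delta/2}^\delta\omega(u/z)g(z)\frac{dz}z\Big\|_{L^m(du)}\lesssim\delta^{1/m}\|g\|_{L^p([\delta/2,\delta],\,dz/z)}.\tag{3.3}
$$
To see this, scale to $\delta=1$. The part of $\omega$ on $|\xi|\le1/2$ is bounded, and Hölder's inequality handles it. The remaining part acts by multiplicative convolution with an element of $Y_{p_0,m}(\mathbb R^*)$.

For $g\ge0$ and parameters $e,\lambda$, define
$$
Pg(y,v)=\mathbf 1_{\{v\le y\}}\Big(\frac vy\Big)^e\int_{z\sim y}\omega^\lambda_v(y-z)g(z)\,dz,\qquad Qg(y,v)=Pg(v,y),
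$$
$$
Rg(y,v)=\mathbf 1_{\{v\sim y\}}\int_0^y\Big(\frac zy\Big)^{e-1}\omega^\lambda\Big(\frac{v-y}z\Big)g(z)\frac{dz}z.
$$
These operators commute with dilations. They dominate $T_v$, $T_y$ and $T_z$, with $e=\theta$, $\eta$ and $\kappa$ respectively. We call an operator *bounded* if it satisfies (2.3).

Let $g_j=g(2^j\cdot)\mathbf 1_{[1/8,16]}$. In case (i) of each of the next three lemmas, the proof shows that the operator $U$ in question satisfies
$$
\big\|\mathbf 1_{\{2^i\le y<2^{i+1}\}}Ug\big\|_*\lesssim\sum_{j\in\mathbb Z}2^{-\varepsilon|i-j|}\|g_j\|_p\tag{3.4}
$$
for some $\varepsilon>0$. This implies boundedness, since $p\le s$. In the proofs, $N(y)$ denotes the inner norm of $Ug$.

**Lemma 3.1.** *Let $e\ge\lambda$, with $m=\infty$ if $e=\lambda$. Then $P$ is bounded in each of the following cases:*

(i) *$e>1/p-1/s$;*

(ii) *$e=1/p-1/s$, $s<\infty$, $(\star)$ holds, and if $e=0$ then $m=\infty$ and $\lambda<0$;*

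(iii) *$e=1/p$, $s=\infty$, $p\le m$ and $|\xi|^{1/p'}\omega^\lambda\in Y_{p,m}(\mathbb R^*)$. Here $\omega^\lambda$ may be replaced throughout by $\dot\omega^\lambda$.*

*Proof.* Since $p\le s$, it suffices to show that $\|N\|_{L^s[1,2]}\lesssim\|F\|_p$ with $F=g_0$. The tail of $\omega^\lambda$ contributes at most a multiple of $v^{e-\lambda}\int_{|u|>2v}|u|^{\lambda-1}F(y-u)\,du$. The inner norm of this is $\lesssim\int|u|^{e-1}F(y-u)\,du$. Together with (3.2), this gives
$$
N(y)\lesssim\sum_{\delta\le16,\ \delta\text{ dyadic}}\delta^e\mathcal A_\delta F(y).
$$
Young's inequality gives $\|\mathcal A_\delta F\|_s\lesssim\delta^{1/s-1/p}\|F\|_p$, which proves (i).

For (ii) with $e>0$ we use Hedberg's argument [He]. Summing the bounds $\mathcal A_\delta F\lesssim\mathcal A^*F\wedge\delta^{-1/p}\|F\|_p$, we get
$$
N\lesssim(\mathcal A^*F)^{p/s}\|F\|_p^{1-p/s}.
$$
If $e=0$, then $N\lesssim\mathcal A^*F$, by (3.2) and because the tail has an integrable decreasing majorant. In both cases we conclude since $\mathcal A^*$ is bounded on $L^p$ for $p>p_0$.

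For (iii), put $G(u)=|u|^{1/p}F(y-u)$, so that $\|G\|_{L^p(du/|u|)}=\|F\|_p$. Then
$$
v^{1/p}\,\omega_v^\lambda*F(y)=\int G(v\xi)\,|\xi|^{1/p'}\omega^\lambda(\xi)\frac{d\xi}{|\xi|},
$$
and Young's inequality on $\mathbb R^*$ applies. $\square$

**Lemma 3.2.** *Let $e\ge\Delta\vee\lambda$. Then $Q$ is bounded in each of the following cases:*

(i) *$e>\Delta\vee\lambda$;*

(ii) *$s=\infty$, $p\le m$, and $\omega^\lambda\in Y_{p,m}(\mathbb R)$ if $e=\Delta$;*

(iii) *$e=\Delta>0\vee\lambda$ and $(\star)$ holds.*

*Proof.* Let $\mathcal BF(h)=\mathbf 1_{\{h\le2\}}h^e\|\omega^\lambda_h*F\|_{L^m[1,2]}$ for $F$ supported in $[1/8,16]$. Splitting $v$ dyadically gives
$$
N(y)\lesssim\big\|\big(\mathcal Bg_j(2^{-j}y)\big)_j\big\|_{\ell^m}.\tag{3.5}
$$
Suppose $0\le\varepsilon\le e-\lambda$ and $\varepsilon<e-\Delta$. The part $\omega$ contributes $O(h^{e-\Delta}\|F\|_p)$ to $\mathcal BF(h)$. The tail contributes convolution with a kernel bounded by $h^\varepsilon|u|^{e-\varepsilon-1}\mathbf 1_{\{|u|\le16\}}$. By Young's inequality,
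$$
\mathcal BF(h)\lesssim h^\varepsilon\|F\|_p .
$$
In case (i) we can take $\varepsilon>0$, and (3.4) follows. In case (ii) the bound holds with $\varepsilon=0$; when $e=\Delta$ it follows directly from the hypothesis. Then (3.5) and $\ell^p\subset\ell^m$ give the claim.

For (iii) we use a classical interpolation argument, cf. [Fl]. For all $\tilde p$ near $p$ we have $\omega^\lambda\in Y_{\tilde p,m}(\mathbb R)$, so
$$
h^{-1/m}\|\omega_h^\lambda*F\|_m\lesssim h^{-1/\tilde p}\|F\|_{\tilde p}.
$$
Thus the left side is a sublinear operator of weak type $(\tilde p,\tilde p)$ with respect to $dh$. The Marcinkiewicz theorem gives $\|\mathcal BF\|_{L^p(dh/h)}\lesssim\|F\|_p$. The same bound holds in $L^\infty$, hence in $L^s(dh/h)$. Now replace $\ell^m$ by $\ell^p$ in (3.5) and apply Minkowski's inequality. $\square$

**Lemma 3.3.** *Let $e\ge(1/m')\vee\lambda$. Then $R$ is bounded in each of the following cases:*

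(i) *$e>(1/m')\vee\lambda$;*

(ii) *$e>1/m'$, $p=1$ and $s=\infty$;*

(iii) *$e=1/m'$, $s=\infty$, $p\le m$ and $|\xi|^{1/m}\omega^\lambda\in Y_{p,m}(\mathbb R^*)$. Here $\omega^\lambda$ may be replaced throughout by $\dot\omega^\lambda$.*

*Proof.* Scale to $y=1$ and put $u=v-1$, so that $|u|\le7$. Suppose $0\le\varepsilon\le e-\lambda$ and $\varepsilon<e-1/m'$. The tail of the kernel is at most $z^\varepsilon|u|^{e-\varepsilon-1}$, whose $L^m(du)$ norm is $O(z^\varepsilon)$. Together with (3.3), this gives
$$
N(1)\lesssim\sum_{j\le0}2^{j\varepsilon}\|g_j\|_p .
$$
This proves (i), with $\varepsilon>0$, and (ii), with $\varepsilon=0$. In case (iii),
$$
|u|^{1/m}Rg(1,1+u)\le\int_0^\infty|u/z|^{1/m}\omega^\lambda(u/z)g(z)\frac{dz}z,
$$
and Young's inequality on $\mathbb R^*$ applies. $\square$

### 3.2. An operator with cancellation

For $\beta<0$, Poisson's integral for $J_\alpha$ gives
$$
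\widehat\Psi(\zeta)=2^\alpha\sqrt\pi\,(i\zeta)^{-\beta}j_\alpha(|\zeta|),\qquad|\widehat\Psi(\zeta)|\lesssim|\zeta|^{-\beta}\wedge|\zeta|^{-\gamma}.\tag{3.6}
$$

**Lemma 3.4.** *Let $\beta<0<\gamma$, $1<p<\infty$ and $2\le q<\infty$.*

(a) *If $p\le q$, then $\big\|\,\|\Psi_h*F\|_p\big\|_{L^q(dh/h)}\lesssim\|F\|_p$.*

(b) *If $\gamma>1/p-1/q$, then $\big\|\,\|\Psi_h*F\|_{L^q(dh/h)}\big\|_p\lesssim\|F\|_p$.*

*Proof.* We follow the scheme of [DR]. Let $\Pi_j$ be smooth Littlewood–Paley projections to frequencies of size $2^j$, summing to the identity. For $n\in\mathbb Z$ put
$$
U_nF(u,h)=\Psi_h*\Pi_{j+n}F(u),\qquad2^{-j-1}<h\le2^{-j}.
$$
Then $\sum_nU_nF=\Psi_h*F$. By (3.6) and Plancherel's theorem, $U_n$ has norm $O(2^{-\varepsilon|n|})$ when $p=q=2$.

In the stated ranges the $U_n$ are uniformly bounded. For (a), this follows from $\Psi\in L^1$ and the standard inequality $(\sum_j\|\Pi_jF\|_p^q)^{1/q}\lesssim\|F\|_p$, valid for $q\ge p\vee2$.

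For (b), choose $1<p_0<p\wedge q$ with $\gamma>1/p_0-1/q$. We have $|\Psi|\lesssim\omega^{\beta_*}$ with $\beta_*<0$, so (3.2) with $m=q$ gives
$$
\|U_nF(u,\cdot)\|_{L^q(dh/h)}\lesssim\Big(\sum_j\big(\mathcal A^*\Pi_jF(u)\big)^q\Big)^{1/q}.
$$
The Fefferman–Stein inequality [FS] in $L^{p/p_0}(\ell^{q/p_0})$, the inclusion $\ell^2\subset\ell^q$ and the Littlewood–Paley inequality bound the $L^p$ norm of this by $\|F\|_p$.

In either range, every point $(1/p,1/q)\neq(1/2,1/2)$ lies strictly between $(1/2,1/2)$ and another point of the same range. Interpolation of mixed norms [BP] therefore gives geometric decay in $|n|$, and we sum in $n$. $\square$

## 4. Mixed norm estimates for $M_t^{\alpha,\beta}$

### 4.1. Main result

Recall that $(s,m,\theta,\eta)=(q,r,\sigma,b+\beta)$ for (I), and $(s,m,\theta,\eta)=(r,q,b+\beta,\sigma)$ for (II). Condition $(\star)$ says that $p>1$ and $\gamma>1/p-1/m$.

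**Theorem 4.1.** *Let $\alpha>-1$, $\alpha+\beta\ge-1/2$, $1\le p,q,r\le\infty$ and $A,B,\sigma\in\mathbb R$. Estimate* (I), *respectively* (II), *holds for all $f\in C_c^\infty(\mathbb R_+)$ if and only if the following conditions are satisfied.*

- **(C1)** *$a+b+\sigma=2\alpha+2$ and $p\le s$.*
- **(C2)** *$\gamma\ge\frac1p-\frac1m$, with equality only if $1<p\le m<\infty$ or $\beta,\gamma\in\mathbb Z$.*
- **(C3)** *$\sigma\ge0$, with equality only if $r=\infty$ and $p\le q$; and $b\ge0$, with equality only if $q=\infty$ and $p\le r$.*
- **(C4)** *$a+\beta\ge\frac1{m'}$, with equality only if $s=\infty$ and $p\le m$; and $a\ge0$, with equality only if $s=\infty$ and $p=1$.*
- **(C5)** *$\theta\ge\frac1p-\frac1s$. Equality requires $(\star)$ if $s<\infty$, and $p\le m$ if $s=\infty$.*
- **(C6)** *$\eta\ge\big(\frac1p-\frac1m\big)_+$. Equality requires $p\le m$, and also $(\star)$ if $s<\infty$.*
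- **(C7)** *If $b+\beta=0$ and $q<\infty$, then $q\ge2$ and $\gamma>0$.*
- **(C8)** *If $s=\infty$ and exactly one of $p=1$, $m=\infty$ holds, then:*
  - (a) *if $ab=0$ and $\beta\ne0$, then $a+b>0$ and $\beta>\frac1p-\frac1m$;*
  - (b) *if $p=\theta=1$, then $\gamma=0$ in case* (I), *and $\Psi(0)=0$ in case* (II);
  - (c) *if $m=\infty$ and $a+\beta=1$, then $\Psi(0)=0$.*

*Here $\Psi(0)=0$ means that $\beta$ is a negative odd integer or $2\alpha+\beta+1=0$.*

*Under these conditions the estimate holds for every $f$ with $x^Af\in L^p(d\mu_\alpha)$. For such $f$, formula* (1.2) *defines $M_t^{\alpha,\beta}f(x)$ for a.e. $(x,t)$, and it converges absolutely if $\gamma>0$.*

Condition (C8) is void when the outer exponent is finite. The special case of (I) with $\gamma>0$, $r=\infty$, $\sigma=0$ and $p=q<\infty$ is [NRS, Theorem A].

### 4.2. Proof of sufficiency

Assume (C1)–(C8) and let $g\in L^p(dz/z)$. By the definition of $\varphi$, conditions (C1) and (C2) imply (3.1). We estimate the operators of Proposition 2.2. When $\tau=0$ and $q<\infty$, the region $D_x$ needs a separate argument; we call this the *exceptional case*.

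**Analysis of $T_0$.** We may assume $-\beta\notin\mathbb N$. We have
$$
T_0|g|\le\mathbf 1_{\{x<t\}}(x/t)^bG(t),\qquad G(t)=\int_0^t(z/t)^a|g(z)|\frac{dz}z .
$$
If $a>0$, then $\|G\|_{L^u(dt/t)}\lesssim\|g\|_{L^p(dz/z)}$ for all $u\ge p$. If $a=0$, then $p=1$ and $s=\infty$, and the bound holds for $u=\infty$. This settles (II), because $b>0$ or $q=\infty$. By (C3) it also settles (I) when $a>0=b$.

In the other cases of (I), condition (C8)(a) gives $a+b>0$ or $r=\infty$. Hence
$$
\|k_0\|_{L^r(dt/t)}\lesssim x^bz^a(x\vee z)^{-a-b}.
$$
Now either $a,b>0$ or $(p,q)=(1,\infty)$, and the inequalities of Minkowski and Young finish the estimate.

**Analysis of $T_v$.** We apply Lemma 3.1 with $e=\theta$. A tail is present only in (II), where $e-\lambda=b$. So the standing hypothesis of the lemma follows from (C3). Strict inequality in (C5) is case (i).

Equality with $s<\infty$ is case (ii). Indeed, suppose $\theta=0$. Then $\lambda<0$, because $\beta_*\ne0$. Also $m=\infty$, by (C3) in (I), and in (II) unless we are in the exceptional case.

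For equality with $s=\infty$ we use (iii) and (Y2) with $\nu=1/p'$. There is nothing to check if $(p,m)=(1,\infty)$. Otherwise, $\lambda=e$ would give $b=0$, $m=\infty$ and $\beta=1/p\ne0$, contrary to (C8)(a). If $p=1$, then $v$ is degenerate by (C8)(b), and we use the refined majorant. Its second term has exponent $e+1$ and falls under (i).

**Analysis of $T_y$.** We apply Lemma 3.2 with $e=\eta$. A tail is present only in (I), where $e-\lambda=b$. If case (i) does not apply, then $p\le m$ by (C3) or (C6).

If $s=\infty$, we use (ii) and (Y1). The borderline $e=\lambda=\Delta$ means $b=0$ and $\beta=\Delta>0$. Then (C8)(a) leaves only $1<p<m<\infty$ and $(p,m)=(1,\infty)$, both covered by (Y1).

If $s<\infty$, then $e=\Delta>\lambda$ and $(\star)$ holds. Thus (iii) applies unless $e=0$. By (C3), $e=0$ occurs only in the exceptional case.

**Analysis of $T_z$.** We apply Lemma 3.3 with $e=\kappa$. If a tail is present, then $e-\lambda=a$. When $\kappa>1/m'$, condition (C4) puts us in case (i) or (ii).

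When $\kappa=1/m'$, we use (iii) and (Y2) with $\nu=1/m$. Again we may assume $(p,m)\ne(1,\infty)$. Then $\lambda=e$ would give $a=0$, $p=1$ and $\beta=1/m'\ne0$, contrary to (C8)(a). If $m=\infty$, then $z$ is degenerate by (C8)(c), and we use the refined majorant as before.

**The exceptional case.** Let $\tau=0$ and $q<\infty$. By (C3) and (C7), $\beta<0<\gamma$ and $q\ge2$. By (C6) in (I), and by (C5) in (II), we have $1<p=r<\infty$ and $(\star)$. So part (a), respectively (b), of Lemma 3.4 is available.

On $D_x$ we have $k/z=c\,x^{-1}(z/t)^{\kappa-2}\Psi(w)$ and $|(z/t)^{\kappa-2}-1|\lesssim|\xi|x/t$. By (2.2) and Lemma 2.1,
$$
|(1-\xi^2)\Psi'(\xi)|\lesssim\omega^{\beta_*+1}(\xi),\qquad \xi\ne\pm1 .
$$
Hence (2.4) and the mean value theorem give $|\Psi(w)-\Psi(\xi)|\lesssim(x/t)\,\omega^{\beta_*+1}(\xi)$.

Let $x\le t$, $2^j\le t<2^{j+1}$ and $E_j=[2^{j-2},2^{j+3}]$. If $z\in E_j$ but $(x,t,z)\notin D_x$, then $\Psi(\xi)=0$ or $(1+|\xi|)x/t\gtrsim1$. Therefore
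$$
\Big|\int\mathbf 1_{D_x}k\,g\,\frac{dz}z-c\,\Psi_x*(g\mathbf 1_{E_j})(t)\Big|\lesssim\frac xt\int_{z\sim t}\omega_x^{\beta_*+1}(t-z)|g(z)|\,dz.
$$
The right side is $Q|g|$ or $P|g|$ with $e=1>\lambda$. Since $p=r$, it is covered by case (i) of the corresponding lemma.

By Lemma 3.4, the main term restricted to $2^j\le t<2^{j+1}$ has norm $\lesssim\|g\|_{L^p(E_j,dz/z)}$. These pieces have disjoint supports in $t$, and $r=p\le s$. So the $p$th power of the norm of their sum is at most the sum of the $p$th powers of their norms. This gives the required bound.

**The principal value.** It remains to pass from $g^*$ to $g$ when $\gamma=0$ and $\beta\notin\mathbb Z$. By the boundedness of the maximal Hilbert transform,
$$
\|(g^*)_j\|_u\lesssim\sum_{|i-j|\le1}\|g_i\|_u,\qquad1<u<\infty.
$$
Condition (C2) forces $p>1$, so this suffices if $p<\infty$.

If $p=\infty$, then $s=\infty$ and $m<\infty$, and all inequalities in (C3)–(C6) are strict. Choose a finite $u>m$ with $1/u<\theta$. Then (3.4) holds for all three operators with $u$ in place of $p$. Since $\sup_j\|(g^*)_j\|_u\lesssim\|g\|_\infty$, the proof is complete. $\square$

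### 4.3. Proof of necessity

Assume (2.3) for $g\in C_c^\infty(\mathbb R_+)$. For independent random signs we have $\max_j|d_j|\le\mathbb E|\sum_j\pm d_j|$. Hence
$$
\big\|\max_j|Tg^{(j)}|\big\|_*\lesssim\mathbb E\Big\|\sum_j\pm g^{(j)}\Big\|_{L^p(dz/z)}\tag{4.1}
$$
for every finite family of test functions. The same applies to each linear estimate derived below.

In particular, suppose that a non-zero operator commutes with dilations and maps $L^p(dz/z)$ into $L^u(dy/y)$, possibly with an inner norm. Testing on $N$ widely separated dilates gives $N^{1/u}\lesssim N^{1/p}$, so $p\le u$. We call this version of Hörmander's argument [Hö] the *dilation principle*.

**Conditions (C1) and (C3).** Condition (C1) follows from Section 2.2 and the dilation principle.

By its definition, $M_t^{\alpha,\beta}f(x)$ is continuous on $[0,\infty)^2$. At $t=0$ it equals $f(x)$. At $x=0$ it does not vanish identically if $f\ne0$, because $\mathcal H_{\alpha+\beta}$ is injective on $L^1(d\mu_{\alpha+\beta})$. Thus $\sigma,b\ge0$; moreover $\sigma=0$ forces $r=\infty$, and $b=0$ forces $q=\infty$.

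If the vanishing exponent belongs to $v$, the remaining assertion of (C3) is $p\le s$. If it belongs to $y$, let $y\to0$. Fatou's lemma and the dilation principle then give $p\le m$.

**Condition (C2).** Fix a small $\delta>0$ and let $g\ge0$ be supported in $(1,1+\delta)$. Suppose $1\le t\le3$ and $|x-t-1|<\delta$. By (1.1) and Lemma 2.1(a),
$$
|Tg(x,t)|+\|g\|_1\gtrsim\int I_\gamma(z-x+t)g(z)\,dz.
$$
Thus fractional integration of order $\gamma$ is locally bounded from $L^p$ to $L^m$. As is classical, this requires $\gamma\ge1/p-1/m$, with strict inequality if $0<\gamma<1$ and either $p=1$ or $m=\infty$.

The remaining cases of equality outside $1<p\le m<\infty$ are
$$
(\gamma,p,m)=(1,1,\infty),\quad(0,1,1),\quad(0,\infty,\infty).
$$
In the first two, approximate identities show that $k(\cdot,\cdot,1)$, taken off its singular lines, has finite norm $\|\cdot\|_*$. In the third, $s=\infty$, so $k(1,2,\cdot)$ must be integrable near $z=1$. If $\beta\notin\mathbb Z$, each conclusion contradicts Lemma 2.1(c) or (d).

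**Three scaling limits.** Let $F\in C_c^\infty(\mathbb R)$, $F^L=F(\cdot-L)$ and $g\in C_c^\infty(\mathbb R_+)$. As $L\to\infty$,
$$
L^\tau\,TF^L(h,L+u)\to c\,h^\tau\,\Psi_h*F(u),\qquad L^\sigma\,TF^L(L+u,h)\to c\,h^\sigma\,\Phi_h*F(u),\tag{4.2}
$$
locally uniformly in $h>0$ and $u\in\mathbb R$. Also, for fixed $u=t-x\ne0$ and $y\to\infty$,
$$
y^{\kappa-1}Tg(x,t)\to c\,\mathcal Cg(u),\qquad\mathcal Cg(u)=\int_0^\infty z^{\kappa-1}\Psi(u/z)g(z)\frac{dz}z.\tag{4.3}
$$
The second limit in (4.2) follows from (2.5). For the other two, use the identity in (2.4) and its analogue with $x$ and $z$ exchanged. They show that $w-\xi\to0$ smoothly on the support of the test function, where $\xi$ is a diffeomorphism. So the pairings with $\Psi$ converge.

Let $(\psi,\tilde\psi)=(\Phi,\Psi)$ in (I), and $(\psi,\tilde\psi)=(\Psi,\Phi)$ in (II).

**Conditions (C5) and (C6).** We have $\|F^L\|_{L^p(dz/z)}\simeq L^{-1/p}\|F\|_p$ for large $L$. Using (4.2) with $v=h$, and then with $y=h$, we get $\theta\ge1/p-1/s$ and $\eta\ge1/p-1/m$. In the respective cases of equality, Fatou's lemma gives
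$$
\big\|\,\|h^\theta\psi_h*F(u)\|_{L^m(dh/h)}\big\|_{L^s(du)}\lesssim\|F\|_p,\tag{4.4}
$$
$$
\big\|h^\eta\|\tilde\psi_h*F\|_m\big\|_{L^s(dh/h)}\lesssim\|F\|_p.\tag{4.5}
$$

If $s<\infty$, each of these implies $(\star)$. To see this, fix $F\ge0$, $F\neq0$, and let $\phi$ be $\Psi$ or $\Phi$. Near $-1$ we have $\phi(\xi)=cI_\gamma(1+\xi)+O((1+\xi)_+^\gamma)$. Hence there is an interval $J$ such that
$$
|\phi_h*F(u)|\gtrsim h^{-\gamma}\qquad\text{for }u+h\in J\text{ and large }h.
$$
If $\gamma>0$, there is also an interval $J'\subset(-1,-1/2)$ such that
$$
|\phi_h*F(u)|\gtrsim h^{-1}\qquad\text{for }u/h\in J'\text{ and large }h.
$$
Suppose $(\star)$ fails. If $\gamma=1/p-1/m$, use the first bound. Otherwise $p=1$ and $\gamma>0$, and we use the second. In either case the inner norm in (4.4) is $\gtrsim|u|^{-1/s}$ as $u\to-\infty$, and in (4.5) we have $h^\eta\|\tilde\psi_h*F\|_m\gtrsim1$ as $h\to\infty$. So the left side is infinite.

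If $s=\infty$, lower semicontinuity of the inner norm in (4.4) gives
$$
\|h^{1/p}\psi_h*F(0)\|_{L^m(dh/h)}\lesssim\|F\|_p.\tag{4.6}
$$
Taking $F=z^{-1/p}g$ and applying the dilation principle, we get $p\le m$. This completes (C5).

For (C6) it remains to show that $\eta\le0$ implies $p\le m$. Take $F\ne0$ supported in $(0,1)$. By (4.2), there are short intervals $J_1,J_2$ such that $|TF^n|\gtrsim1$ for $y\in J_1$, $v\in n+J_2$ and all integers $n\ge n_0$. Applying (4.1) to $F^{n_0},\dots,F^N$ gives $(\log N)^{1/m}\lesssim(\log N)^{1/p}$, as required.

**Condition (C4).** By (4.3) and Fatou's lemma,
$$
\liminf_{y\to\infty}\,y^{\kappa-1/m'}\|Tg\|_{L^m(dv/v)}\gtrsim\|\mathcal Cg\|_m .
$$
Thus $\kappa\ge1/m'$. Equality forces $s=\infty$ and
$$
\|\mathcal Cg\|_m\lesssim\|g\|_{L^p(dz/z)}.\tag{4.7}
$$
The dilation principle, applied to $|u|^{1/m}\mathcal Cg(u)$, then gives $p\le m$.

If $-\beta\in\mathbb N$, the assertion about $a$ follows from the one about $\kappa=a+\beta$. Otherwise Lemma 2.1(b) shows that, as $z\to0$,
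$$
z^{-a}k(x,t,z)\to c\,t^{-a}(x/t)^b(1-x^2/t^2)^{\beta-1},
$$
locally uniformly in $0<x<t$. Hence $z^a\in L^{p'}((0,1),dz/z)$. So either $a>0$, or $a=0$ and $p=1$. In the latter case, letting $g\ge0$ concentrate at $0$ with $\int g\,dz/z=1$ gives
$$
\big\|\mathbf 1_{\{x<t\}}(x/t)^b(1-x^2/t^2)^{\beta-1}\big\|_*<\infty.\tag{4.8}
$$
The inner norm here does not depend on $y$, so $s=\infty$.

**Condition (C7).** Let $\tau=0$ and $q<\infty$. The conditions already proved give $\beta<0$ and $p=r<\infty$. By (4.5) in (I), or (4.4) in (II), a mixed norm of $\Psi_h*F(u)$ formed from $L^p(du)$ and $L^q(dh/h)$ is $\lesssim\|F\|_p$.

Apply the analogue of (4.1) to $F(\varepsilon u)\exp(i2^ju)$, $1\le j\le N$. Use Khinchin's inequality on the right, rescale $u$, and let $\varepsilon\to0$. Since $\widehat\Psi$ is bounded and continuous, we obtain
$$
\Big\|\max_{j\le N}|\widehat\Psi(2^jh)|\Big\|_{L^q(dh/h)}\lesssim N^{1/2}.
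$$
The left side is $\gtrsim N^{1/q}$, so $q\ge2$. If $\gamma=0$, it is infinite already for $N=1$, by (3.6) and the asymptotics of $J_\alpha$.

**Condition (C8).** Assume its hypothesis.

For (a), let $\beta\ne0$ and first suppose $a=0$. Then $p=1$, $m<\infty$, and $\beta>0$ by (C4). Now (4.8) gives $b>0$ and $\beta>1-1/m$.

Next suppose $b=0$, so that $q=\infty$. We may assume that we are in (I), since in (II) we have $q=r=\infty$ and the two estimates coincide. By (C6), $\beta\ge1/p-1/m$. If equality held, then $0<\beta<1$, and by (4.5) convolution with $\Psi$ would map $L^p$ to $L^m$. Since $p=1$ or $m=\infty$, this forces $\Psi\in L^{1/(1-\beta)}(2,\infty)$, contrary to Lemma 2.1(b).

For (b), let $F\to\delta_1$ in (4.6). Then $\psi(-1/h)\in L^m((2,\infty),dh/h)$ with $m<\infty$, so $\psi(0)=0$.

For (c), evaluate (4.7) at $u=1$, using the continuity of $\mathcal Cg$. Then $\Psi(1/z)\in L^{p'}((2,\infty),dz/z)$ with $p'<\infty$, so $\Psi(0)=0$.

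This completes the proof of Theorem 4.1. $\square$

**Remark 4.2.** The operator $M_t^{\alpha,\beta}$ is also defined on $C_c^\infty(\mathbb R_+)$ when $\gamma<0$ and $\alpha+\beta\ne-1,-2,\dots$. There (I) and (II) always fail.

Indeed, (1.2) and (2.1) remain valid, and $\delta^{1-\gamma}\Psi(-1+\delta\,\cdot)\to cI_\gamma$ in distributions as $\delta\to0$. Take $F\ne0$ supported in $(0,1)$ and let $g^{(j)}(z)=F((z-1)/\delta-j)$ for $0\le j<1/\delta$. Then $|Tg^{(j)}(x,t)|\gtrsim\delta^\gamma$ whenever $1\le t\le2$ and $(x-t-1)/\delta-j$ lies in a suitable fixed interval. These strips fill a set of area $\simeq1$ inside a fixed compact set. So (4.1) would give $\delta^\gamma\lesssim1$, which is false.

## 5. Applications to PDE problems: sharp Strichartz estimates

The function $u=M_t^{\alpha,\beta}f(x)$ solves the Euler–Poisson–Darboux problem
$$
u_{xx}+\frac{2\alpha+1}xu_x=u_{tt}+\frac{2\gamma}tu_t,\qquad u(x,0)=f(x),\quad u_t(x,0)=0;
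$$
see [CNR1, Section 7]. Theorem 4.1 therefore lists all estimates of the forms (I) and (II) for this solution.

For radial waves in $\mathbb R^n$ take $\alpha=n/2-1$. The solution with initial position $f$ and zero speed is $M_t^{\alpha,(1-n)/2}f$, for which $\gamma=0$. The solution with zero position and initial speed $f$ is $tM_t^{\alpha,(3-n)/2}f$, for which $\gamma=1$.

**Corollary 5.1.** *Let $n\ge2$ and $1<p,q,r<\infty$, and consider radial $f$ on $\mathbb R^n$.*

(a) *The estimate*
$$
\Big\|\frac{\sin(t|D|)}{|D|}f\Big\|_{L^r(\mathbb R_+;L^q(\mathbb R^n))}\lesssim\|f\|_{L^p(\mathbb R^n)}
$$
*holds if and only if*
$$
\frac nq+\frac1r=\frac np-1,\qquad p\le2\wedge r,\qquad\frac1r<(n-1)\Big(\frac12-\frac1q\Big).
$$

(b) *The estimate*
$$
\big\|t^\sigma|x|^{-B}\cos(t|D|)f\big\|_{L^r(dt/t;L^q(\mathbb R^n))}\lesssim\big\||x|^Af\big\|_{L^p(\mathbb R^n)}
$$
*holds if and only if $q\le p\le r$, $\ \sigma=A+B+\frac np-\frac nq>0$, and*
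$$
A<\frac n{p'}-\frac{n-1}2-\frac1{q'},\qquad B\le\frac nq-\frac{n-1}2-\frac1p+\frac1r,
$$
*where the last inequality is strict if $p\in\{q,r\}$.*

*Proof.* Apply Theorem 4.1 to (II). In (a) we have $\sigma=1+1/r$, $a=n/p'$ and $b=n/q$. Given (C1), condition (C4) is the strict inequality stated, (C5) reads $p\le2$, and the other conditions then hold automatically.

In (b), condition (C2) reads $q\le p$, and (C4) and (C5) are the bounds on $A$ and $B$. Equality for $B$ is excluded by $(\star)$ when $p=q$, and by (C7) when $p=r$. The remaining conditions reduce to (C1) and $\sigma>0$. $\square$

For $p=2$, part (a) is a known radial Strichartz estimate [Sz, HK]. The theorem of [CNR1] gives (a) only in part of the range $p<2n/(n+1)$, $q\le r$, and does not apply to (b).

Finally, take $p=q=1$, $r=\infty$, $\sigma=0$ and $B=-A=(n-1)/2$ in (II), with $\gamma=0$. Only (C2) and (C8)(b) impose restrictions. They show that $\cos(t|D|)$ is bounded, uniformly in $t>0$, on radial functions in $L^1(\mathbb R^n,|x|^{-(n-1)/2}dx)$ exactly when $n=1$ or $n\equiv3\pmod4$.

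## References

- [BP] A. Benedek, R. Panzone, *The space $L^p$, with mixed norm*, Duke Math. J. 28 (1961), 301–324.
- [Bo] L. Börjeson, *Mixed norm estimates for certain means*, Trans. Amer. Math. Soc. 309 (1988), 517–541.
- [CNR1] Ó. Ciaurri, A. Nowak, L. Roncal, *Two-weight mixed norm estimates for a generalized spherical mean Radon transform acting on radial functions*, SIAM J. Math. Anal. 49 (2017). Numbering as in arXiv:1702.00760.
- [CNR2] Ó. Ciaurri, A. Nowak, L. Roncal, *Maximal estimates for a generalized spherical mean Radon transform acting on radial functions*, Ann. Mat. Pura Appl. 199 (2020); arXiv:1811.01246.
- [CCS] L. Colzani, A. Cominardi, K. Stempak, *Radial solutions to the wave equation*, Ann. Mat. Pura Appl. 181 (2002), 25–54.
- [DMO] J. Duoandikoetxea, A. Moyua, O. Oruetxebarria, *Estimates for radial solutions to the wave equation*, Proc. Amer. Math. Soc. 144 (2016), 1543–1552.
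- [DR] J. Duoandikoetxea, J. L. Rubio de Francia, *Maximal and singular integral operators via Fourier transform estimates*, Invent. Math. 84 (1986), 541–561.
- [FS] C. Fefferman, E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971), 107–115.
- [Fl] T. M. Flett, *On the rate of growth of mean values of holomorphic and harmonic functions*, Proc. London Math. Soc. 20 (1970), 749–768.
- [He] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.
- [HK] K. Hidano, Y. Kurokawa, *Weighted HLS inequalities for radial functions and Strichartz estimates for wave and Schrödinger equations*, arXiv:0711.1933.
- [Hö] L. Hörmander, *Estimates for translation invariant operators in $L^p$ spaces*, Acta Math. 104 (1960), 93–140.
- [MS] D. Müller, A. Seeger, *Inequalities for spherically symmetric solutions of the wave equation*, Math. Z. 218 (1995), 417–426.
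- [NRS] A. Nowak, L. Roncal, T. Z. Szarek, *Endpoint estimates and optimality for the generalized spherical maximal operator on radial functions*, arXiv:2201.00327.
- [Ro] L. Roncal, *Stein's generalized spherical maximal operator*, arXiv:2611.05154.
- [St] E. M. Stein, *Maximal functions: spherical means*, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174–2175.
- [Sz] J. Sterbenz, *Angular regularity and Strichartz estimates for the wave equation*, Int. Math. Res. Not. (2005), 187–231.
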